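\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp Risk Bounds for Oblique Randomized Decision\\ Trees and Forests}
\author{Claude}
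\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case quadratic risk of random tessellation forests over multi-index models of smoothness at most two. The upper and lower bounds match up to constants that are uniform in the sample size, the lifetime, the number of trees and the distribution of split directions. The main tool is a dimension-free bound on the expected covariance of a cell in terms of the Lewis matrix of the directional distribution. The results extend, sharpen and in part correct bounds of O'Reilly for oblique Mondrian forests. They give necessary and sufficient conditions for minimax optimality, the exact cost of an error in the split directions, and the suboptimality of axis-aligned forests with any number of trees. On a ball with at least three irrelevant directions, forests attain the minimax rate for $\mathcal C^2$ ridge functions without excluding the boundary. With polynomial leaves, the upper bounds extend to every smoothness and every input distribution. Finally, we give a data-driven oblique Mondrian tree that attains the minimax rate without knowing the relevant subspace. In fixed dimension it can be computed in quasilinear time, for Lipschitz or smoother functions and input densities bounded below.
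\end{abstract}

\section{Introduction}

A random forest \cite{Breiman} averages the predictions of randomized decision trees. Its theory is most complete when the partitions are drawn independently of the data. Forests built from the axis-aligned Mondrian process attain minimax rates in every dimension \cite{MGS}, and they admit a central limit theorem and a debiased version \cite{CKU}. The Mondrian process is one of the stable under iteration (STIT) processes of Nagel and Weiss \cite{NW}, in which the normals to the splits follow an arbitrary directional distribution $\phi$. O'Reilly and Tran \cite{OT} extended the minimax rates to the resulting \emph{random tessellation forests}, for each fixed $\phi$.

Oblique splits should help when the regression function depends only on the projection of the input onto an $s$-dimensional subspace $S\subseteq\RR^d$. To show this one needs bounds that are uniform as $\phi$ concentrates near $S$. O'Reilly \cite{O} began this study. She bounded the risk in terms of the diameter of the projected zero cell, and gave explicit bounds when $\phi$ consists of $d$ directions, assumed orthogonal in the case of $\mathcal C^{1,\beta}$ functions. She also proved a lower bound for a single axis-aligned tree. Her bounds were applied in \cite{TrIM} to directions estimated from gradients. These works leave open the size of the bias for general $\phi$, lower bounds for forests, and an efficient complete algorithm that attains the $s$-dimensional rate.

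We address all three problems. To each $\phi$ we attach a matrix $Q$, its Lewis matrix, and for a lifetime $\lambda$ we put $J=I+\lambda^2Q$. For $\beta$-H\"older ridge functions with $\beta\le1$, and for any number of trees, the worst-case risk from $n$ samples has exact order
\[
\big(\tr P_SJ^{-1}\big)^{\beta}+\min\big\{1,\ n^{-1}\sqrt{\det J}\big\}.
\]
The upper bound needs no density assumption, and the constant in its bias term is at most $4/3$ in every dimension (Theorem \ref{t:upper}). Theorem \ref{t:sharp} gives the matching lower bound and the extension to smoothness up to two. We then characterize the minimax optimal forests (Corollary \ref{c:iff}), find the exact cost of an error in the directions (Theorem \ref{t:robust}), and determine the best rate available from a fixed finite set of directions (Theorem \ref{t:dictionary}). Theorem \ref{t:poly} treats arbitrary smoothness, and Theorem \ref{t:data} removes the assumption that good directions are given.

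Our results also correct \cite{O}. The explicit bounds in Theorems 7 and 9 there omit a term and are false as stated (Remark \ref{r:counter}). A small modification of the estimator attains the rates claimed there, and better ones for smooth functions (Corollary \ref{c:reg}).

\subsection{Outline}

Section \ref{sec:background} recalls STIT tessellations and defines the Lewis matrix. Section \ref{sec:setting} states the risk bounds and Section \ref{sec:rates} derives convergence rates. Section \ref{sec:subopt} treats fixed sets of directions and Section \ref{sec:data} treats data-driven ones. Section \ref{sec:conclusion} lists what remains open. The proofs are in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm, $B^d$ for the unit ball, $\kappa_d$ for its volume, $P_S$ for the orthogonal projection onto $S$, and $\preceq$ for the positive semidefinite order.

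\subsection{STIT Tessellations}

A \emph{directional distribution} is an even probability measure $\phi$ on $\mathbb S^{d-1}$. The STIT process starts from the single cell $B^d$. Each cell is split, independently of the others, by the hyperplanes $\{x:\ip ux=r\}$ that meet it, at rate $\phi(\mathrm du)\dint r$. Let $\cP(\lambda)$ be the partition at time $\lambda$, called the \emph{lifetime}, and let $Z_x$ be the cell containing $x$. We allow the span $E$ of the support of $\phi$ to be a proper subspace. The partition is then the preimage under $P_E$ of a STIT partition of $B^d\cap E$.

For a matrix $A\in\RR^{d\times m}$ with nonzero columns $a_i$, let $\phi_A$ put mass proportional to $|a_i|$ on $\pm a_i/|a_i|$. This gives an \emph{oblique Mondrian} process. Up to a change of time scale, it is a Mondrian process run on the features $A^Tx$ \cite[Section 7]{O}. We write $\|A\|_{2,1}=\sum_i|a_i|$.

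We use two known facts. First, let $\eta$ be a Poisson process on $\mathbb S^{d-1}\times(0,\infty)$ with intensity $2\lambda\,\phi(\mathrm du)\dint t$. For fixed $x$, the cell $Z_x$ has the law of $B^d\cap(x+Z_*)$, where
\[
Z_*=\{z\in\RR^d:\ip uz\le t\text{ for all }(u,t)\in\eta\}
\]
is the zero cell of a stationary Poisson hyperplane process \cite[Section 2]{OT}. In particular,
\begin{equation}\label{e:same}
\PP(z\in Z_*)=e^{-\lambda\|z\|_\phi},\qquad\text{where }\ \|z\|_\phi:=\int|\ip uz|\dint\phi(u).
\end{equation}
The associated zonoid $\Pi$ has support function $\frac12\|\cdot\|_\phi$. Second, the expected number $N$ of cells of $\cP(\lambda)$ is given by the intrinsic volumes of $\Pi$:
\begin{equation}\label{e:N}
N=\sum_{k=0}^d\kappa_k\lambda^kV_k(\Pi),\qquad V_k(\Pi)=\frac1{k!}\int|u_1\wedge\dots\wedge u_k|\dint\phi^{\otimes k}.
\end{equation}
See \cite[proof of Lemma 19]{O} and \cite[Theorem 10.3.3 and Chapter 14]{SW}.

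\subsection{The Lewis Matrix}

The next construction is due to Lewis \cite{Lewis}. It underlies the $\ell_1$ Lewis weights of \cite{CP}.

\begin{lemma}\label{l:lewis}
There is a unique positive semidefinite matrix $Q$ with range $E$ such that
\[
Q=\int\frac{uu^T}{w(u)}\dint\phi(u),\qquad w(u):=\sqrt{u^TQ^+u},
\]
where $Q^+$ is the pseudoinverse. It satisfies $\int w\dint\phi\le d$ and
\begin{equation}\label{e:equiv}
z^TQz\le\|z\|_\phi^2\le d\,z^TQz,\qquad z\in\RR^d.
\end{equation}
If $\phi=\phi_A$ with $\|A\|_{2,1}=1$, then $Q\succeq AA^T$, with equality when the columns of $A$ are linearly independent.
\end{lemma}

\section{Regression Setting and Risk Bounds}\label{sec:setting}

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. The input $X$ has law $\mu$ on $B^d$, and $Y=f(X)+\xi$ with $\EE[\xi|X]=0$ and $\Var(\xi|X)\le\sigma^2$. A tree predicts at $x$ the mean of the $Y_i$ with $X_i\in Z_x$, or $0$ if there are none. The forest $\hat f$ averages $M$ trees built from independent copies of $\cP(\lambda)$. Its risk is $\EE\|\hat f-f\|^2$, where $\|\cdot\|$ is the norm of $L^2(\mu)$.

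Fix a subspace $S$ of dimension $s\ge1$. Write $\gamma>0$ as $j+\beta$ with $j$ an integer and $\beta\in(0,1]$. The class $\cF_\gamma(S)$ consists of the ridge functions $f(x)=g(P_Sx)$ such that, on $S\cap B^d$, the derivatives of $g$ of orders $0,\dots,j$ have operator norm at most $1$ and $D^jg$ is $\beta$-H\"older with constant $1$. The minimax rate for this smoothness in dimension $s$ is $n^{-2\gamma/(s+2\gamma)}$ \cite{Stone}. Put
\[
\cR_\gamma=\sup_{f\in\cF_\gamma(S)}\EE\|\hat f-f\|^2,\qquad J=I+\lambda^2Q,\qquad\tau=\tr(P_SJ^{-1}).
\]
We measure how well the directions cover $S$, and how far they stray from it, by
\[
a(\phi)=\min_{z\in S,\,|z|=1}\|z\|_\phi,\qquad\ee(\phi)=\int|P_{S^\perp}u|\dint\phi(u).
\]
If $\|A\|_{2,1}=1$, then $\ee(\phi_A)=\|P_{S^\perp}A\|_{2,1}$, and $a(\phi_A)$ is at least the $s$-th singular value $\sigma_s(P_SA)$. These are the two parameters used in \cite{O}.

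\subsection{An Explicit Bound for Ridge Functions}

Let $\Cov_Z$ denote covariance under $\mu$ conditioned on a cell $Z$, and set
\[
\Sigma_\lambda=\EE\sum_{Z\in\cP(\lambda)}\mu(Z)\Cov_Z(X).
\]

\begin{prop}\label{p:cov}
If $\Sigma_0=\Cov(X)$ is nonsingular, then $\Sigma_\lambda\preceq(\Sigma_0^{-1}+\frac34\lambda^2Q)^{-1}$. For every $\mu$ on $B^d$ we have $\Sigma_\lambda\preceq\frac43J^{-1}$.
\end{prop}

The proof is a differential inequality in the lifetime. The idea of following a covariance matrix along a random refinement of a measure comes from localization schemes \cite{CE}.

\begin{theorem}\label{t:upper}
Suppose $|f(x)-f(y)|\le L|P_S(x-y)|^\beta$ on $B^d$ for some $\beta\in(0,1]$. For all $\mu,\phi,\lambda,M$ and $n$,
\[
\EE\|\hat f-f\|^2\le L^2\Big(\frac{4\tau}3\Big)^\beta+\frac{2(\|f\|_\infty^2+\sigma^2)}n\,N,
\]
and $N\le\min\big\{e^{\sqrt{2\pi d}}\sqrt{\det J},\ (1+2\lambda)^se^{2\lambda\ee(\phi)}\big\}$.
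\end{theorem}

\begin{corollary}\label{c:mondrian}
If moreover $\phi=\phi_A$ with $A\in\RR^{d\times m}$ and $\|A\|_{2,1}=1$, then
\[
\EE\|\hat f-f\|^2\le L^2\left(\frac{4s}3\cdot\frac{\lambda^{-2}+\|P_{S^\perp}A\|_{\rm op}^2}{\sigma_s(P_SA)^2}\right)^{\beta}+\frac{2(\|f\|_\infty^2+\sigma^2)}n(1+2\lambda)^se^{2\lambda\|P_{S^\perp}A\|_{2,1}}.
\]
\end{corollary}

Neither $d$ nor $m$ appears in this bound. When $\lambda\|P_{S^\perp}A\|_{\rm op}\le1$, it replaces the factor $9d^{2\beta}$ in \cite[Theorem 7]{O} by $(8s/3)^\beta$.

\begin{rem}\label{r:counter}
The term $\|P_{S^\perp}A\|_{\rm op}^2$ cannot be dropped. Let $\mu$ be uniform on $B^2$ and $f(x)=x_1$. Let $A$ have the orthogonal columns $(1-\omega)u$ and $\omega u^\perp$, where $u=(\cos\theta,\sin\theta)$ and $0<\theta\le\pi/4$. Fix $n,\lambda,M$ and let $\omega\to0$. With probability tending to one no split has normal $u^\perp$, and then $\hat f$ is a function of $\ip ux$. The limiting risk is therefore at least $\EE\Var(f(X)\mid\ip uX)=\frac14\sin^2\theta$.

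The bounds in \cite[Theorems 7 and 9]{O} are $O(\lambda^{-2}+\lambda^2/n)$ uniformly in $\omega\le1/2$, so they fail here. Letting $\theta\to0$ slowly shows that Corollaries 8 and 10 there fail too. The cause is the identity $A^{-1}P_S=(P_SA)^+$ used in \cite[Lemma 20]{O}. It holds when $S$ is invariant under $AA^T$, but not in general. The general Theorem 6 of \cite{O} is not affected.
\end{rem}

\subsection{Matching Upper and Lower Bounds}

For lower bounds we use the following assumption.
\begin{itemize}
\item[(A)] $\Var(\xi|X)=\sigma^2>0$, and $\mu$ has a density that is at most $p_1$ everywhere and at least $p_0>0$ on some ball of radius $\rho$.
\end{itemize}
Given the partition and $X$, let $X'$ be drawn from $\mu$ conditioned on $Z_X$. Put
\[
m(x)=\EE[X'\mid X=x],\qquad b^2=\EE|P_S(m(X)-X)|^2.
\]
Thus $b$ is the bias of an infinite forest on the linear map $P_S$. By Jensen's inequality and Proposition \ref{p:cov}, $b^2\le\tr(P_S\Sigma_\lambda)\le\frac43\tau$.

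\begin{theorem}\label{t:sharp}
Assume (A) and let $0<\gamma\le2$. For all $S,\phi,\lambda,M$ and $n$,
\[
\cR_\gamma\asymp\tau^\gamma+\frac\tau M+b^2+\min\Big\{1,\frac{\sqrt{\det J}}n\Big\},
\]
with constants depending only on $d,\sigma,p_0,p_1,\rho$. For $\gamma\le1$ the two middle terms can be omitted.
\end{theorem}

\section{Convergence Rates for Oblique Trees and Forests}\label{sec:rates}

We now let the parameters depend on $n$. For $\gamma\le1$, the next result confirms the sufficient condition proposed in \cite[Remark 1]{O}, extends it to all directional distributions, and shows that it is necessary.

\begin{corollary}\label{c:iff}
Assume (A), let $0<\gamma\le2$ and put $h_n=n^{-1/(s+2\gamma)}$. A sequence of forests satisfies $\cR_\gamma\lesssim h_n^{2\gamma}$ if and only if, as $n\to\infty$,
\begin{itemize}
\item[(i)] $\lambda_n\asymp h_n^{-1}$, $a(\phi_n)\gtrsim1$ and $\ee(\phi_n)\lesssim h_n$, and
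\item[(ii)] $M_n\gtrsim h_n^{2-2\gamma}$ and $b_n\lesssim h_n^\gamma$.
\end{itemize}
For $\gamma\le1$, (ii) follows from (i).
\end{corollary}

For $\gamma>1$ we must bound $b$. This requires regularity only of the law of $P_SX$. We assume that it has a density $q$ on $S$ with
\begin{equation}\label{e:H}
\int_S\Big(\sqrt{q(y+z)}-\sqrt{q(y)}\Big)^2\dint y\le K|z|^{2\gamma-2},\qquad z\in S.
\end{equation}
Let $\Phi(a,\ee)$ be the set of all directional distributions with $a(\phi)\ge a>0$ and $\ee(\phi)\le\ee$.

\begin{theorem}\label{t:robust}
Let $0<\gamma\le2$ and $0\le\ee\le1/2$. If $\gamma>1$, assume \eqref{e:H}. Take $\lambda=\min\{n^{1/(s+2\gamma)},\ee^{-1}\}$ and $M\ge\lambda^{2\gamma-2}$. Then every $\phi\in\Phi(a,\ee)$ gives
\[
\cR_\gamma\le C\Big(n^{-\frac{2\gamma}{s+2\gamma}}+\ee^{2\min\{\gamma,1\}}\Big),
\]
where $C$ depends only on $s,a,K,\sigma$. Conversely, assume (A), $s<d$ and $a\le1/(2s)$. Then for some $\phi\in\Phi(a,\ee)$ the reverse inequality holds for all $\lambda,M,n$, with a constant as in Theorem \ref{t:sharp}.
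\end{theorem}

\begin{prop}\label{p:ball}
Let $\mu$ have a positive Lipschitz density on $B^d$. If $d-s\ge3$, then \eqref{e:H} holds for all $\gamma\in(1,2]$. If $d-s=2$, $1$ or $0$, it holds for $\gamma<2$, $\gamma\le7/4$ or $\gamma\le3/2$, respectively.
\end{prop}

This is the input model of \cite[Theorem 9]{O}. The unconditional rate given there stops improving at $n^{-3/(s+3)}$, however accurate the directions are. For $d\ge s+3$ and $\ee\lesssim n^{-2/(s+4)}$, Theorem \ref{t:robust} gives the minimax rate $n^{-4/(s+4)}$ over $\cF_2(S)$, with no orthogonality assumption and no removal of the boundary.

\subsection{Polynomial Leaves}

A \emph{tree of degree $k$} fits a polynomial of degree at most $k$ in each cell by least squares, taking the coefficient vector of least norm, and clips its predictions to $[-1,1]$. Polynomial leaves were used in axis-aligned forests in \cite{ZJB}.

\begin{theorem}\label{t:poly}
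Let $0<\gamma\le k+1$. For all $\mu,\phi,\lambda,M$ and $n$, a forest of degree $k$ satisfies $\cR_\gamma\le C(\tau^\gamma+N/n)$, where $C$ depends only on $d,k,\sigma$.
\end{theorem}

The failure in Remark \ref{r:counter} arises because some directions are almost never cut. Mixing in a few axis-aligned splits prevents it.

\begin{corollary}\label{c:reg}
Let $\phi\in\Phi(a,\ee)$ with $0<\ee\le1/2$, and let $0<\gamma\le k+1$. Use the directional distribution $(1-\ee)\phi+\ee\phi_I$ and the lifetime $\lambda=\min\{n^{1/(s+2\gamma)},(n\ee^{s-d})^{1/(d+2\gamma)}\}$. For every $\mu$ and $M$, a forest of degree $k$ satisfies
\[
\cR_\gamma\le C\max\Big\{n^{-\frac{2\gamma}{s+2\gamma}},\ \big(\ee^{d-s}/n\big)^{\frac{2\gamma}{d+2\gamma}}\Big\},
\]
where $C$ depends only on $d,k,a,\sigma$. For $\gamma\le1$ the same holds for the ordinary forest.
\end{corollary}

For $\gamma\le1$ this is the rate stated in \cite[Corollary 8]{O}. For $1<\gamma\le2$ it eliminates the third and slowest regime of \cite[Corollary 10]{O}, along with the assumptions made there on the density, the boundary and the number of trees.

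\section{Suboptimality of Forests with Fixed Split Directions}\label{sec:subopt}

\begin{theorem}\label{t:dictionary}
Assume (A) and let $0<\gamma\le2$. Fix unit vectors $u_1,\dots,u_m$ spanning $\RR^d$, and let $d_S$ be the least number of them whose span contains $S$. There is $c>0$ such that
\[
\cR_\gamma\ge c\,n^{-2\gamma/(d_S+2\gamma)}
\]
for all $n,\lambda,M$ and all $\phi$ supported on $\{\pm u_1,\dots,\pm u_m\}$. For $\gamma\le1$ this rate is attained.
\end{theorem}

For the coordinate vectors, $d_S$ is the number of covariates that are not orthogonal to $S$, which is $d$ for a generic $S$. So averaging does not remove the curse of dimensionality found for one weighted Mondrian tree in \cite[Theorem 15]{O}. Neither does any other fixed finite set of directions.

\section{Data-Driven Oblique Mondrian Trees}\label{sec:data}

For $1\le r\le d$ and a set $T$ of $r$ rows, let $\mathcal U_T$ be the set of $d\times r$ matrices with entries in $[-1,1]$ whose rows in $T$ form the identity. Write $|\cdot|_\infty$ for the largest absolute entry. Split the sample into three nearly equal parts. Given a list of candidates $(U,\lambda)$, we fit for each one a tree of degree $k$ with directions $\phi_U$ and lifetime $\lambda$ on the second part. We output the tree with the least squared error on the third part.

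The \emph{exhaustive list} contains all $U\in\bigcup_T\mathcal U_T$ with entries in $n^{-1}\ZZ$, each paired with all $\lambda\in\{1,2,4,\dots\}$ up to $n$.

The \emph{fast list} is built from the first part of the sample. Let $\ell$ be the power of two in $[\log n,2\log n)$. For each $r$ and $T$, do the following.
\begin{enumerate}
\item Let $h$ be the largest power of two not exceeding $n^{-1/(r+2)}$. Let $\mathcal G_U$ be the set of functions $G(U^Tx)$ on $B^d$, where $G$ is constant on the cubes of the grid $h\ZZ^r$ and takes values in $n^{-1}\ZZ\cap[-1,1]$. The \emph{score} of $U$ is the least empirical squared error over $\mathcal G_U$.
\item Let $U_0\in\mathcal U_T$ vanish outside the rows in $T$. Given $U_j$, let $\mathcal N_j$ be the set of $U\in\mathcal U_T$ with entries in $2^{-j}\ell^{-1}\ZZ$ and $|U-U_j|_\infty\le2^{-j}$.
\item If $2^{-j}>\ell h$, let $U_{j+1}$ minimize the score over $\mathcal N_j$ and continue. Otherwise stop, and list all $U\in\mathcal N_j$, each paired with all $\lambda\in\{1,2,4,\dots,1/h\}$.
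\end{enumerate}

\begin{theorem}\label{t:data}
Suppose $|Y|\le y_0$ and $f\in\cF_\gamma(S)$, where $S$, $s$ and $\gamma\in(0,k+1]$ are unknown. There is a constant $C$, depending only on $d,k,y_0$, with the following properties.
\begin{itemize}
\item[(a)] With the exhaustive list, $\EE\|\hat f-f\|^2\le Cn^{-2\gamma/(s+2\gamma)}$ for every $\mu$ and every $n\ge3$.
\item[(b)] Suppose $\gamma\ge1$ and $\mu$ has a density bounded below on $B^d$ by a positive constant. With the fast list, the same bound holds for all $n\ge n_0(f,\mu,y_0)$. For fixed $d$ and $k$, the expected number of arithmetic operations is $O(n(\log n)^{d^2/4+2})$.
\end{itemize}
\end{theorem}

Selection over a net of subspaces, as in (a), is known to attain this rate for other estimators \cite{GL,BB}. Efficient estimators of $S$ are known under further smoothness or design conditions \cite{HJPS,KLV}, and iterative refinement of an estimate of $S$ goes back to \cite{HJPS}. Part (b) needs no smoothness of the input density and no identifiability assumption. For fixed $d$, it supplies a complete algorithm of the kind asked for in the conclusion of \cite{O}.

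\section{Conclusion}\label{sec:conclusion}

Up to smoothness one, the matrix $I+\lambda^2Q$ determines the order of the risk of a random tessellation forest. Up to smoothness two, one also needs the number of trees and the bias $b$ on linear functions. Three questions remain open. We bound $b$ well enough to obtain the exact worst-case rate over $\Phi(a,\ee)$, but we have no closed form for it at a given $\phi$. Our lower bounds have constants that depend on $d$, and we do not know whether Proposition \ref{p:cov} has a dimension-free converse for uniform distributions on convex bodies. Finally, Theorem \ref{t:data}(b) is not uniform in $f$ and does not cover $\gamma<1$ or growing $d$.

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants with the dependence allowed in the statement being proved. The matrix $J^{-1/2}P_SJ^{-1/2}$ has rank $s$ and trace $\tau$, so
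\begin{equation}\label{e:tau}
\frac\tau s\le\sup_{z\ne0}\frac{|P_Sz|^2}{z^TJz}\le\tau,\qquad\text{and hence}\qquad J\succeq\tfrac12\big(I+\tau^{-1}P_S\big).
\end{equation}
The triangle inequality for $\|\cdot\|_\phi$ and \eqref{e:equiv} give
\begin{equation}\label{e:aeps}
a(\phi)|P_Sz|\le\|z\|_\phi+\ee(\phi)|z|\le\big(\sqrt d/\lambda+\ee(\phi)\big)\sqrt{z^TJz}.
\end{equation}

\subsection{Geometry of the Cells}

\begin{proof}[Proof of Lemma \ref{l:lewis}]
We work in $E$. For positive definite $R$ put $G(R)=\int uu^T(u^TR^{-1}u)^{-1/2}\dint\phi$. Maximize $\det P$ over the compact set of $P\succeq0$ with $\int\sqrt{u^TPu}\dint\phi\le\dim E$. A maximizer is positive definite, makes the constraint an equality, and satisfies the Lagrange condition $P^{-1}=tG(P^{-1})$ for some $t$. Multiplying by $P$ and taking traces gives $t=1$. So $Q=P^{-1}$ is a solution, and $\int w\dint\phi=\dim E$.

The map $G$ is monotone, and $G(tR)=\sqrt t\,G(R)$. Suppose $R\preceq G(R)$, and let $t$ be least with $R\preceq tQ$. Then $R\preceq G(tQ)=\sqrt t\,Q$, so $t\le1$ and $R\preceq Q$. This proves uniqueness. For $\phi_A$ and $R=AA^T$ we have $G(R)=\sum_ia_ia_i^T(a_i^TR^{-1}a_i)^{-1/2}$. Here $a_i^TR^{-1}a_i\le1$, with equality for independent columns, which proves the last claim.

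Finally, $|\ip uz|\le w(u)\sqrt{z^TQz}$. Inserting this in $z^TQz=\int\ip uz^2w(u)^{-1}\dint\phi$ gives the left side of \eqref{e:equiv}. The right side follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cov}]
Fix $v\in\RR^d$. For a cell $Z$ of positive mass and a hyperplane $(u,r)$, let
\[
F=\mu(\ip uX\le r\mid Z),\qquad\chi=\Cov_Z\big(\ip vX,1_{\{\ip uX>r\}}\big).
\]
By the law of total variance, this split lowers $\sum_Z\mu(Z)v^T\Cov_Z(X)v$ by $\mu(Z)\chi^2/(F(1-F))$, where $0/0=0$. The total rate of decrease is at most $2|v|^2$. By Dynkin's formula, $t\mapsto\Sigma_t$ is Lipschitz, and for almost every $t$,
\begin{equation}\label{e:dynkin}
-v^T\Sigma_t'v=\int\EE\sum_{Z\in\cP(t)}\mu(Z)\int_{-1}^1\frac{\chi^2}{F(1-F)}\dint r\dint\phi(u).
\end{equation}
Fix $u$. We have $\int\chi\dint r=v^T\Cov_Z(X)u$. With $F^{-1}$ the quantile function,
\[
\int F(1-F)\dint r=\int_0^1(2p-1)F^{-1}(p)\dint p\le\sqrt{u^T\Cov_Z(X)u/3},
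\]
because $2p-1$ has mean $0$ and variance $1/3$. By Jensen's inequality, the average of the left side under $\EE\sum_Z\mu(Z)$ is at most $\sqrt{u^T\Sigma_tu/3}$. Now apply Cauchy--Schwarz in \eqref{e:dynkin}, jointly in the partition, $Z$ and $r$. This gives
\[
-\Sigma_t'\succeq\sqrt3\int\frac{\Sigma_tuu^T\Sigma_t}{\sqrt{u^T\Sigma_tu}}\dint\phi(u).
\]
With probability $e^{-2t}$ there is no split by time $t$, so $\Sigma_t\succeq e^{-2t}\Sigma_0$ is invertible. Hence, almost everywhere,
\begin{equation}\label{e:riccati}
(\Sigma_t^{-1})'\succeq\sqrt3\int\frac{uu^T}{\sqrt{u^T\Sigma_tu}}\dint\phi(u).
\end{equation}
Let $W_t=\Sigma_t^{-1}-\frac34t^2Q$. Whenever $W_t\succeq0$ and $t>0$, every $u\in E$ satisfies
\[
u^T\Sigma_tu=\sup_{z\ne0}\frac{\ip uz^2}{z^T\Sigma_t^{-1}z}\le\frac{4w(u)^2}{3t^2}.
\]
Then \eqref{e:riccati} gives $(\Sigma_t^{-1})'\succeq\frac32tQ$, that is, $W_t'\succeq0$. Since $W_0$ is positive definite, there can be no first time at which $W_t$ is singular. Thus $W_t\succeq W_0$ for all $t$, which is the first claim.

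The second claim follows from $\Sigma_0\preceq I$ when $\Sigma_0$ is nonsingular. Otherwise, mix $\mu$ with the uniform law on $B^d$, giving the latter weight $\delta$. The quantity $v^T\Sigma_\lambda v$ is the expected squared distance from $\ip v\cdot$ to the functions constant on cells. So the matrix for the mixture dominates $(1-\delta)\Sigma_\lambda$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{l:cells}
The bounds on $N$ in Theorem \ref{t:upper} hold. Also, $N\le C_d(1+\lambda)^s(1+\lambda\ee(\phi))^{d-s}$.
\end{lemma}

\begin{proof}
Let $e_k$ be the $k$-th elementary symmetric function of the eigenvalues of $Q$. The Cauchy--Binet formula gives $\int|u_1\wedge\dots\wedge u_k|^2\prod_iw(u_i)^{-1}\dint\phi^{\otimes k}=k!\,e_k$. By Cauchy--Schwarz, $V_k(\Pi)^2\le d^ke_k/k!$. Since $\kappa_k^2\le(2\pi)^k/k!$, \eqref{e:N} yields
\[
N^2\le\sum_k\frac{(2\pi d)^k}{k!^2}\cdot\sum_k\lambda^{2k}e_k\le e^{2\sqrt{2\pi d}}\det J.
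\]
Next expand the wedge product using $u_i=P_Su_i+P_{S^\perp}u_i$. Terms with more than $s$ factors from $S$ vanish. With $\kappa_k\le2^k$ this gives
\[
N\le\sum_{j\le s}\ \sum_{i\le d-j}\frac{(2\lambda)^j}{j!}\,\frac{(2\lambda\ee(\phi))^i}{i!}.
\]
Both remaining bounds follow, the last one because $\ee(\phi)\le1$.
\end{proof}

For fixed $\phi$, exponential tails for the diameter of the zero cell are known; see \cite[Section 3]{OT}. We need a version that is uniform in $\phi$.

\begin{lemma}\label{l:tail}
For $p>0$ and $x\in B^d$ we have $\EE\diam(P_SZ_x)^p\le C_{d,p}\tau^{p/2}$. If $a(\phi)\ge a>0$, then $\EE\diam(Z_*\cap S)^p\le C_{s,a,p}\lambda^{-p}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a norm on a subspace $F$ such that $\nu(z)\le\|z\|_\phi$ and $|\ip uz|\le\omega(u)\nu(z)$ for $z\in F$, where $\int\omega\dint\phi\le W$. We claim that
\begin{equation}\label{e:tail}
\PP\Big(\sup_{z\in Z_*\cap F}\lambda\nu(z)>r\Big)\le(1+8W)^{\dim F}e^{-r/2}.
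\end{equation}
Take a $1/(4W)$-net of the unit sphere of $\nu$ with at most $(1+8W)^{\dim F}$ points. On the event in \eqref{e:tail}, $Z_*\cap F$ contains a point of norm $r/\lambda$. So for some $\theta$ in the net, $\eta$ has no point with $t<(r/\lambda)(\ip u\theta-\omega(u)/(4W))$. This set has intensity at least $2r(\frac12-\frac14)$, which proves \eqref{e:tail}.

For the first assertion take $F=E$, $\nu(z)=\sqrt{z^TQz}$ and $\omega=w$, and note that $Z_*=(Z_*\cap E)+E^\perp$. By \eqref{e:tau}, $|P_Sz|^2\le\tau(4+\lambda^2z^TQz)$ for $z\in Z_x-x$, and the assertion follows. For the second take $F=S$, $\nu(z)=a|z|$ and $\omega=1/a$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:upper} and Corollary \ref{c:mondrian}}

For one partition, let $\bar f$ be the $L^2(\mu)$ projection of $f$ onto the functions constant on cells, and let $\hat f_1$ be the tree. Then $\|\hat f_1-f\|^2=\|\bar f-f\|^2+\|\hat f_1-\bar f\|^2$.

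A cell $Z$ of mass $p$ contains a binomial number $n_Z$ of inputs. We have $p\,\EE[1_{\{n_Z>0\}}/n_Z]\le2/n$ and $p(1-p)^n\le1/n$. The cell contributes
\[
p\,(\sigma^2+\Var_Zf)\,\EE[1_{\{n_Z>0\}}/n_Z]+p(1-p)^n(\bar f|_Z)^2
\]
at most to the expectation of the second term. Summing over cells,
\begin{equation}\label{e:var}
\EE\|\hat f_1-\bar f\|^2\le2(\|f\|_\infty^2+\sigma^2)\min\{1,N/n\}.
\end{equation}
Comparing $f$ with its value at the $\mu$-barycenter of $Z$ gives $\Var_Zf\le L^2(\tr P_S\Cov_Z(X))^\beta$. By Jensen's inequality and Proposition \ref{p:cov}, $\EE\|\bar f-f\|^2\le L^2(4\tau/3)^\beta$. By convexity, a forest has no larger risk than a tree. With Lemma \ref{l:cells}, this proves Theorem \ref{t:upper}.

For the corollary, $J\succeq I+\lambda^2AA^T$ gives
\[
\sigma_s(P_SA)|P_Sz|\le|A^Tz|+\|P_{S^\perp}A\|_{\rm op}|z|\le\big(\lambda^{-2}+\|P_{S^\perp}A\|^2_{\rm op}\big)^{1/2}\sqrt{z^TJz}.
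\]
Now use \eqref{e:tau}.\qed

\subsection{Proofs of Theorem \ref{t:sharp} and Corollary \ref{c:iff}}

Let $\bar f_M$ be the average of $\bar f$ over the $M$ partitions, and let $\tilde f(x)=\EE[f(X')\mid X=x]$. By independence, as in \cite{AG},
\begin{equation}\label{e:AG}
\EE\|\bar f_M-f\|^2=\Big(1-\frac1M\Big)\|\tilde f-f\|^2+\frac1M\EE\|\bar f-f\|^2.
\end{equation}

\emph{Upper bound.} The case $\gamma\le1$ was proved above. In that case the middle terms are $O(\tau^\gamma)$, since $\tau\le s$. Let $\gamma>1$ and $\Xi=|P_S(X'-X)|$. Taylor's theorem gives $|\tilde f(x)-f(x)|\le|P_S(m(x)-x)|+\EE[\Xi^\gamma\mid X=x]$. With \eqref{e:var} and \eqref{e:AG},
\begin{equation}\label{e:smooth}
\cR_\gamma\le4b^2+4\,\EE\Xi^{2\gamma}+\frac{2\,\EE\Xi^2}M+4(1+\sigma^2)\min\{1,N/n\}.
\end{equation}
Lemmas \ref{l:cells} and \ref{l:tail} complete the upper bound.

\emph{Lower bound by the last term.} Write $\hat f(X)=\sum_iW_iY_i$, where the weights $W_i\ge0$ do not depend on the responses. Taking $f\equiv1$ gives
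\[
\cR_\gamma\ge\EE\Big(1-\sum_iW_i\Big)^2+\sigma^2\,\EE\sum_iW_i^2.
\]
If $\EE\sum_iW_i\le3/4$, then $\cR_\gamma\ge1/16$. Otherwise, let $\mathcal E=\{y:(y-X)^TJ(y-X)\le12d\}$. Given a partition and which inputs lie in $Z_X$, each of these inputs has the law of $X'$. By Markov's inequality and Proposition \ref{p:cov},
\[
\EE\sum_iW_i1_{\{X_i\notin\mathcal E\}}\le\PP(X'\notin\mathcal E)\le\frac{2\tr(J\Sigma_\lambda)}{12d}\le\frac14.
\]
Hence, by Cauchy--Schwarz,
\[
\frac14\le\Big(\EE\sum_iW_i1_{\{X_i\in\mathcal E\}}\Big)^2\le\EE\sum_iW_i^2\cdot\frac{n\,p_1\kappa_d(12d)^{d/2}}{\sqrt{\det J}}.
\]
In both cases $\cR_\gamma\ge c\min\{1,\sqrt{\det J}/n\}$.

\emph{Lower bound by $\tau^\gamma$.} Let $B_1$ be the ball of radius $\rho/2$ concentric with the ball in (A). For any functions $\psi,F$ and any $|z|\le\rho/2$, the triangle inequality gives
\begin{equation}\label{e:shift}
\|\psi-F\|^2\ge\frac{p_0}4\int_{B_1}|\psi(x+z)-\psi(x)|^2\,1_{\{F(x+z)=F(x)\}}\dint x.
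\end{equation}
For a unit vector $v$ put $h=\sqrt{v^TJ^{-1}v}\le1$ and $z=\rho J^{-1}v/(2h)$. Then $z^TJz=\rho^2/4$ and $\ip vz=\rho h/2$. So $|z|\le\rho/2$, and by \eqref{e:same} and \eqref{e:equiv}, $x$ and $x+z$ share a cell with probability at least $e^{-\sqrt d}$. Apply \eqref{e:shift} with $F=\bar\psi$. The choice $\psi=\ip v\cdot$ gives
\begin{equation}\label{e:covlower}
\Sigma_\lambda\succeq cJ^{-1}.
\end{equation}
The choice $\psi=e^{i\ip v\cdot/h}$ shows that its real or imaginary part $\psi_0$ satisfies $\EE\|\psi_0-\bar\psi_0\|^2\ge c$.

Choose $v\in S$ with $h^2\ge\tau/s$, and let $f=\frac12h^\gamma\psi_0$, which lies in $\cF_\gamma(S)$. A tree has conditional mean
\begin{equation}\label{e:mean}
\EE[\hat f_1(x)\mid\cP(\lambda)]=\big(1-(1-\mu(Z_x))^n\big)\bar f(x).
\end{equation}
Therefore $\EE\int f\hat f\dint\mu\le\EE\|\bar f\|^2$ for every $M$. It follows that
\[
h^\gamma\sqrt{\cR_\gamma}\ge\EE\int f(f-\hat f)\dint\mu\ge\EE\|f-\bar f\|^2\ge ch^{2\gamma},
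\]
and so $\cR_\gamma\ge c\tau^\gamma$.

\emph{Lower bound by the middle terms.} Let $f=\frac12\ip v\cdot\in\cF_\gamma(S)$ for a unit vector $v\in S$. Let $f^*$ be the mean of $\hat f$ given the partitions. Then $\EE\|f^*-f\|^2\le\cR_\gamma$. By \eqref{e:mean}, Lemma \ref{l:cells} and the first lower bound,
\[
\EE\|f^*-\bar f_M\|^2\le\EE\sum_Z\mu(Z)(1-\mu(Z))^n\le\min\{1,N/n\}\le C\cR_\gamma.
\]
Sum \eqref{e:AG} over $v$ in an orthonormal basis of $S$. This gives $(1-\frac1M)b^2+\frac1M\tr(P_S\Sigma_\lambda)\le C\cR_\gamma$. The left side is at least $b^2$, and by \eqref{e:covlower} it is at least $c\tau/M$.\qed

\begin{proof}[Proof of Corollary \ref{c:iff}]
Write $h=h_n$. Under (i), \eqref{e:tau} and \eqref{e:aeps} give $\tau\lesssim h^2$, and Lemma \ref{l:cells} gives $N\lesssim h^{-s}$. The upper bound above was proved with $N$ in place of $\sqrt{\det J}$, so (i) and (ii) suffice. Since $b^2\le\frac43\tau$, (i) implies (ii) when $\gamma\le1$.

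Conversely, suppose $\cR_\gamma\lesssim h^{2\gamma}$. Then $\tau\lesssim h^2$ and $\det J\lesssim h^{-2s}$. Let $J_0=I+h^{-2}P_S$. By \eqref{e:tau}, the eigenvalues of $J_0^{-1}J$ are bounded below. Their product is bounded above, so $cJ_0\preceq J\preceq CJ_0$. Thus $\tau\asymp h^2$, and (ii) follows from Theorem \ref{t:sharp}.

By \eqref{e:equiv}, for large $n$ we have $\lambda\|z\|_\phi\asymp h^{-1}$ for unit $z\in S$, and $\lambda\|z\|_\phi\lesssim1$ for unit $z\in S^\perp$. Summing over orthonormal bases gives $\lambda\ee(\phi)\lesssim1$ and $\lambda=\lambda\int|u|\dint\phi\lesssim h^{-1}$. Together with $\lambda\ge\lambda a(\phi)\gtrsim h^{-1}$, this is (i).
\end{proof}

\subsection{Proofs of Theorem \ref{t:robust} and Proposition \ref{p:ball}}

We enclose the cell between two cylinders over $S$. A different coupling of zero cells under a change of directions is studied in \cite{BOR}, where the volume estimates are H\"older in the perturbation. Here we need a linear estimate.

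\emph{Step 1: two cylinders.} Note that $1\le\lambda\le1/\ee$. Put $\delta(u)=2|P_{S^\perp}u|$ and
\[
Z^\pm=\{z\in S:\ip uz\le t\pm\delta(u)\text{ for all }(u,t)\in\eta\},\qquad D=\diam Z^+.
\]
Realize $Z_x$ as $B^d\cap(x+Z_*)$. For $x'\in B^d$,
\begin{equation}\label{e:sandwich}
P_S(x'-x)\in Z^-\ \Longrightarrow\ x'\in Z_x\ \Longrightarrow\ P_S(x'-x)\in Z^+.
\end{equation}
The points $(u,t+\delta(u))$ have the law of $\eta$ conditioned to have no point with $t\le\delta(u)$. This event has probability $e^{-4\lambda\ee(\phi)}\ge e^{-4}$. Hence every nonnegative functional $\Psi$ satisfies
\begin{equation}\label{e:transfer}
\EE\Psi(Z^+)\le e^4\,\EE\Psi(Z_*\cap S).
\end{equation}
By Lemma \ref{l:tail}, $\EE\Xi^p\le\EE D^p\le C\lambda^{-p}$ for $0<p\le4$. By Lemma \ref{l:cells}, $N\le C\lambda^s$. For $\gamma\le1$ we have $\EE\|\bar f-f\|^2\le\EE\Xi^{2\gamma}$, and the upper bound follows from \eqref{e:var}. For $\gamma>1$, by \eqref{e:smooth} it suffices to prove
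\begin{equation}\label{e:b}
b^2\le C(\lambda^{-2\gamma}+\ee^2).
\end{equation}

\emph{Step 2: comparison with a uniform law.} Fix $x$ and $\eta$, and let $y=P_Sx$. We discard the null set on which $q(y)=0$ or $\mu(Z_x)=0$. Consider three laws on $Z^+$: the conditional law $\pi$ of $P_S(X'-x)$, the law $\pi^+$ with density proportional to $q(y+\cdot)$, and the uniform law $\pi_0$. Put
\[
\vartheta(y)=\TV(\pi^+,\pi_0),\qquad\Delta=\pi_0(Z^+\setminus Z^-).
\]
By \eqref{e:sandwich}, $\TV(\pi,\pi^+)\le\pi^+(Z^+\setminus Z^-)\le\Delta+\vartheta(y)$. So the means of $\pi$ and $\pi_0$ differ by at most $D(\Delta+2\vartheta(y))$. The map $(u,t)\mapsto(-u,t)$ preserves the law of $\eta$ and sends $Z^+$ to $-Z^+$. The mean of $\pi_0$ therefore has expectation zero, and
\begin{equation}\label{e:drift}
|P_S(m(x)-x)|\le\EE[D\Delta]+2\,\EE[D\vartheta(y)].
\end{equation}
Let $\alpha$ be the angle in $L^2(\pi_0)$ between $\sqrt{q(y+\cdot)}$ and the constant $\sqrt{q(y)}$. The Hellinger affinity of $\pi^+$ and $\pi_0$ is $\cos\alpha$, so Le Cam's inequality gives $\vartheta(y)\le\sin\alpha$. The distance between the two functions is at least $\sqrt{q(y)}\sin\alpha$. Thus
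\[
q(y)\vartheta(y)^2\le\int\Big(\sqrt{q(y+z)}-\sqrt{q(y)}\Big)^2\pi_0(\mathrm dz).
\]
Since $Z^+$ does not depend on $x$, \eqref{e:H} gives $\int q\vartheta^2\dint y\le KD^{2\gamma-2}$. By Jensen's inequality, $\int q(y)(\EE[D\vartheta(y)])^2\dint y\le K\,\EE D^{2\gamma}\le C\lambda^{-2\gamma}$.

\emph{Step 3: the gap between the cylinders.} Let $F_u(r)=\pi_0\{z:\ip uz\le r\}$. We have $\Delta\le\sum_{(u,t)\in\eta}\big(1-F_u(t-\delta(u))\big)$. Adding a point $(u,t)$ to $\eta$ conditions $\pi_0$ on $\ip uz\le t+\delta(u)$ and does not increase $D$. By the Mecke formula,
\[
\EE[D\Delta]\le2\lambda\int\EE\left[D\int_0^\infty\Big(1-\frac{F_u(t-\delta(u))}{F_u(t+\delta(u))}\Big)\dint t\right]\dint\phi(u).
\]
Write $\delta=\delta(u)$. Bound the integrand by $1$ for $t\le\delta$, and by $\log F_u(t+\delta)-\log F_u(t-\delta)$ for $t>\delta$. The inner integral is then at most
\[
\delta-\int_0^{2\delta}\log F_u(r)\dint r\le\delta\big(1-2\log F_u(0)\big).
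\]
Now $Z_*\cap S$ is the zero cell of a stationary tessellation of $S$. By Campbell's formula \cite[Section 4.1]{SW}, given this cell up to translation, the origin is uniformly distributed in it. For this cell in place of $Z^+$, the variable $F_u(0)$ is therefore uniform on $[0,1]$ and independent of the diameter, unless $P_Su=0$, when it equals $1$. By \eqref{e:transfer},
\[
\EE\big[D(1-2\log F_u(0))\big]\le3e^4\,\EE\diam(Z_*\cap S)\le C/\lambda.
\]
Hence $\EE[D\Delta]\le C\ee$. With \eqref{e:drift}, this proves \eqref{e:b}.

\emph{Step 4: the converse.} Let $e_1,\dots,e_s$ be an orthonormal basis of $S$, and let $e_{s+1}\in S^\perp$ be a unit vector. Put $\sin\theta=\ee$ with $\theta\in[0,\pi/6]$. Let $\phi$ be uniform on $\pm(\cos\theta\,e_1+\sin\theta\,e_{s+1}),\pm e_2,\dots,\pm e_s$. Then $\phi\in\Phi(1/(2s),\ee)$.

The unit vector $z_0=\cos\theta\,e_{s+1}-\sin\theta\,e_1$ satisfies $Jz_0=z_0$ and $|P_Sz_0|=\ee$. So $\tau\ge\ee^2$ by \eqref{e:tau}. The function $m$ is constant along $z_0$, so \eqref{e:shift} with $\psi=P_S$, $F=P_Sm$ and $z=\rho z_0/2$ gives $b^2\ge c\ee^2$. Finally, \eqref{e:tau} gives $\det J\ge c\tau^{-s}$, and $\tau^\gamma+\min\{1,\tau^{-s/2}/n\}\ge n^{-2\gamma/(s+2\gamma)}$. Apply Theorem \ref{t:sharp}.\qed

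\begin{proof}[Proof of Proposition \ref{p:ball}]
Let $p$ be the density of $\mu$, and put $r=d-s$ and $t=1-|y|$. For $|y|<1$,
\[
q(y)=(1-|y|^2)^{r/2}\int_{B^d\cap S^\perp}p\big(y+\sqrt{1-|y|^2}\,v\big)\dint v.
\]
The integral is bounded above and below by positive constants, and its gradient is $O(t^{-1/2})$. So $q\le Ct^{r/2}$ and $|\nabla\sqrt q|\le Ct^{r/4-1}$. For $|z|\le1/4$, split the integral in \eqref{e:H} into the regions $t\le2|z|$ and $t>2|z|$. It is at most
\[
C|z|^{1+r/2}+C|z|^2\int_{|z|}^1t^{r/2-2}\dint t.
\]
This is $O(|z|^2)$ for $r\ge3$, $O(|z|^2\log(1/|z|))$ for $r=2$, and $O(|z|^{1+r/2})$ for $r\le1$. For $|z|>1/4$ the integral is at most $2$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:poly} and Corollary \ref{c:reg}}

It suffices to treat one tree. Condition on the partition, and let $\mathcal V$ be the space of piecewise polynomials of degree at most $k$. We use a leave-one-out argument in the manner of \cite{FW,MVZ}.

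Take $n+1$ observations, let $\mathbf f=(f(X_i))_i$, and let $H$ be the orthogonal projection of $\RR^{n+1}$ onto $\{(p(X_i))_i:p\in\mathcal V\}$. Let $p_i$ be the unclipped fit without observation $i$. It is also a least squares fit to all the data once $Y_i$ is replaced by $p_i(X_i)$. So $p_i(X_i)=\sum_{j\ne i}H_{ij}Y_j+H_{ii}p_i(X_i)$, that is,
\[
(1-H_{ii})\big(p_i(X_i)-f(X_i)\big)=(H\mathbf f-\mathbf f)_i+\sum_{j\ne i}H_{ij}\xi_j.
\]
If $H_{ii}\le1/2$, the mean squared error at $X_i$ given the inputs is thus at most $4(H\mathbf f-\mathbf f)_i^2+4\sigma^2H_{ii}$, and clipping does not increase it. If $H_{ii}>1/2$, the clipped squared error is at most $4\le8H_{ii}$. Average over $i$, and use exchangeability and $\tr H\le\dim\mathcal V$. The conditional risk is at most
\[
4\inf_{p\in\mathcal V}\|f-p\|^2+\frac{(4\sigma^2+8)\dim\mathcal V}{n+1}.
\]
We have $\EE\dim\mathcal V\le\binom{d+k}kN$. On a cell $Z$, a Taylor polynomial approximates $f$ within $\diam(P_SZ)^\gamma$. Lemma \ref{l:tail} now proves the theorem.

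For the corollary, let $\phi'$ be the mixture. Since $\|z\|_{\phi_I}\ge|z|/d$, \eqref{e:aeps} gives $a|P_Sz|\le2d\|z\|_{\phi'}$. So $\tau\le C\lambda^{-2}$ by \eqref{e:equiv} and \eqref{e:tau}. Also $\ee(\phi')\le2\ee$, so Lemma \ref{l:cells} gives $N\le C(\lambda^s+\lambda^d\ee^{d-s})\le Cn\lambda^{-2\gamma}$. Apply Theorem \ref{t:poly}, or Theorem \ref{t:upper} for the ordinary forest.\qed

\subsection{Proof of Theorem \ref{t:dictionary}}

There is $c_0\in(0,1]$ such that, whenever the span of a subset of the $u_i$ does not contain $S$, some unit vector $z$ orthogonal to that subset has $|P_Sz|\ge c_0$. By Theorem \ref{t:sharp} we may assume $\tau<c_0^2/2$.

Let $\omega_i$ be the weight of $\pm u_i$, and let $T=\{i:\lambda\omega_i\ge c_0/(2m\sqrt\tau)\}$. If a unit vector $z$ is orthogonal to all $u_i$ with $i\in T$, then \eqref{e:tau} and \eqref{e:equiv} give
\[
|P_Sz|^2\le\tau\big(1+\lambda^2\|z\|_\phi^2\big)\le\tau+c_0^2/4<c_0^2.
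\]
So the span of these $u_i$ contains $S$, and its dimension is at least $d_S$. By \eqref{e:equiv}, $Q\succeq d^{-1}\sum_i\omega_i^2u_iu_i^T$. Hence $J\succeq I+c\tau^{-1}\sum_{i\in T}u_iu_i^T$. There are finitely many possible $T$, so $\det J\ge c\tau^{-d_S}$. Theorem \ref{t:sharp} gives
\[
\cR_\gamma\ge c\big(\tau^\gamma+\min\{1,\tau^{-d_S/2}/n\}\big)\ge c\,n^{-2\gamma/(d_S+2\gamma)}.
\]
To attain the rate, put equal weights on $d_S$ directions whose span contains $S$. Then $|P_Sz|\le C\|z\|_\phi$, so $\tau\le C\lambda^{-2}$, and $\det J\le(1+\lambda^2)^{d_S}$. Take $\lambda=n^{1/(d_S+2\gamma)}$.\qed

\subsection{Proof of Theorem \ref{t:data}}

\emph{Selection.} For $|F|\le1$, the variable $(Y-F(X))^2-(Y-f(X))^2$ is bounded, has mean $\|F-f\|^2$, and has variance at most $C\|F-f\|^2$. Let $\hat L(F)$ be its average over one part of the sample. By Bernstein's inequality, with probability at least $1-e^{-t}$, all $F$ in a given finite class $\mathcal G$ satisfy
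\begin{equation}\label{e:bern}
\big|\hat L(F)-\|F-f\|^2\big|\le\tfrac12\|F-f\|^2+C\big(\log(2|\mathcal G|)+t\big)/n.
\end{equation}
Apply this to the third part, conditionally on the fitted trees, and integrate over $t$. Both lists have size polynomial in $n$. So, given the list, the output has risk at most three times that of any candidate, plus $C(\log n)/n$.

\emph{One good candidate suffices.} Suppose $f\in\cF_\gamma(S_0)$ with $\dim S_0=r$. Multiply a basis matrix of $S_0$ by the inverse of an $r\times r$ submatrix of largest absolute determinant. By Cramer's rule, this gives a basis matrix $U_*$ in some $\mathcal U_T$. Since $U_*^TU_*\succeq I$,
\begin{equation}\label{e:chart}
|P_{S_0}z|\le|U_*^Tz|\le|U^Tz|+d\,|U-U_*|_\infty|z|.
\end{equation}
Let $U\in\mathcal U_T$ and $\lambda\ge1$ satisfy $|U-U_*|_\infty\le1/\lambda$. The Lewis matrix of $\phi_U$ is $UU^T/\|U\|_{2,1}^2$. So \eqref{e:chart} and \eqref{e:tau} give $\tr(P_{S_0}J^{-1})\le C\lambda^{-2}$, and Lemma \ref{l:cells} gives $N\le C\lambda^r$. If $\lambda\asymp n^{1/(r+2\gamma)}$, Theorem \ref{t:poly} bounds the risk of this candidate by $Cn^{-2\gamma/(r+2\gamma)}$. Taking $S_0=S$ proves (a).

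\emph{Identifiability.} For (b), let $S_0$ be the set of vectors $\int f\nabla\psi\dint x$, where $\psi$ is smooth and compactly supported in the open unit ball. This is a subspace of $S$. The distributional derivatives of $f$ along $S_0^\perp$ vanish, so $f=f\circ P_{S_0}$ on $B^d$. If $S_0=\{0\}$, then $f$ is constant, and the proof of Theorem \ref{t:poly} shows that any candidate with $\lambda=1$ has risk at most $C/n$. Otherwise $f\in\cF_\gamma(S_0)$, and we take $r\le s$, $T$ and $U_*$ as above.

Choose $\psi_1,\dots,\psi_r$ so that the vectors $\int f\nabla\psi_j\dint x$ are the columns of $U_*$. Let $U\in\mathcal U_T$ and $F\in\mathcal G_U$. The vectors $\int F\nabla\psi_j\dint x$ lie in the range of $U$, so they form a matrix $U\Gamma$. Since the density is bounded below, $|U\Gamma-U_*|_\infty\le C_{f,\mu}\|F-f\|$. The rows in $T$ give the same bound for $|\Gamma-I|_\infty$. Therefore
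\begin{equation}\label{e:ident}
|U-U_*|_\infty\le C_{f,\mu}\|F-f\|\qquad\text{for all }F\in\mathcal G_U.
\end{equation}
As $\gamma\ge1$, the function $f$ is $1$-Lipschitz. So \eqref{e:chart} gives
\begin{equation}\label{e:approx}
\min_{F\in\mathcal G_U}\|F-f\|\le C\big(h+|U-U_*|_\infty\big).
\end{equation}

\emph{The search.} Let $n$ be large enough that $\ell h\le1$. All matrices in the sets $\mathcal N_j$ then have entries in $h\ZZ$. The union $\mathcal G$ of the classes $\mathcal G_U$ over all $U\in\mathcal U_T$ with such entries satisfies $\log|\mathcal G|\le Ch^{-r}\log n$. So with probability at least $1-1/n$, \eqref{e:bern} holds for the first part of the sample with last term $Ch^2\ell$. The complementary event contributes at most $4/n$ to the risk.

On this event we show by induction that $|U_j-U_*|_\infty\le2^{-j}$. This is clear for $j=0$. If it holds for $j$, then $\mathcal N_j$ contains a matrix within $2^{-j}/\ell$ of $U_*$. If the search continues, then $h\le2^{-j}/\ell$, and \eqref{e:bern}, \eqref{e:ident} and \eqref{e:approx} give
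\[
|U_{j+1}-U_*|_\infty^2\le C_{f,\mu,y_0}\big(4^{-j}\ell^{-2}+h^2\ell\big)\le2C_{f,\mu,y_0}\,4^{-j}/\ell.
\]
This is at most $4^{-j-1}$ for $n\ge n_0$. At the last step $2^{-j}=\ell h$, so the list contains a matrix within $h$ of $U_*$. Since $n^{1/(r+2\gamma)}\le1/h$, the list contains a good candidate. This proves the risk bound, because $r\le s$.

\emph{Cost.} There are $O(\log n)$ steps, and $|\mathcal N_j|\le(2\ell+1)^{d^2/4}$. A score is computed in $O(n)$ operations by rounding cell means. A candidate tree is a Mondrian tree on a fixed cube in $\RR^r$. It has $O(\lambda^r)=O(n)$ nodes on average, and its expected depth at any point is $O(\int_0^\lambda\min\{1,1/t\}\dint t)=O(\log n)$. Fitting and validating it therefore takes $O(n\log n)$ operations on average. There are $O((\log n)^{d^2/4+1})$ candidates.\qed

\end{document}
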